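# Cosmic no-hair and sudden singularities for Kantowski-Sachs and Bianchi III universes in $f(Q)$-gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the future of Kantowski-Sachs and locally rotationally symmetric Bianchi III universes in $f(Q)$-gravity, in vacuum or with a perfect fluid. An earlier phase-space analysis found no accelerating attractor and concluded that General Relativity is recovered only for special parameters of the connection. We prove that the de Sitter universe is an attractor for all values of these parameters, whenever $f'>0$, $Qf'>f$ and $2Qf'\neq f$. For broad classes of $f$ we characterize its whole basin of attraction by explicit inequalities. For convex $f$ and half of the parameter range we also prove a dichotomy: a universe that expands in all directions, has the appropriate signs of the connection variables and obeys Wald's curvature bound either approaches de Sitter space or meets a sudden singularity. The special parameters are exactly those for which the singularity is absent.

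## I. Introduction

The standard cosmological model assumes a homogeneous and isotropic universe, and one would like the dynamics to explain this assumption. In General Relativity (GR) with $\Lambda>0$, Wald's no-hair theorem [1] does so for the initially expanding Bianchi models, with a bound on the spatial curvature when the latter can be positive. Kantowski-Sachs models can isotropize in the same way [2]. A theory which replaces $\Lambda$ by geometry should be tested against these results.

Symmetric teleparallel gravity describes the gravitational field through the nonmetricity of a flat, torsion-free connection [3]. In its nonlinear extension, $f(Q)$-theory [4], the connection becomes dynamical. For Friedmann-Lemaître-Robertson-Walker (FLRW) backgrounds, stationary-point analyses have found de Sitter attractors [5–7]. The nontrivial connections are also known to trigger sudden singularities [8, 9].

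The connections compatible with the Kantowski-Sachs and Bianchi III geometries were obtained by Dimakis et al. [10]; see [11] for the static analogue. A minisuperspace Lagrangian was given in [12]. One of the two families admits non-GR solutions only with a tilted source, and a de Sitter attractor for it was found in [13]. The other family depends on two constants $c_1,c_2$.

Millano et al. [14] studied this second family in vacuum for power-law $f$. When $k=2\alpha$, where $\alpha=c_1/c_2$ and $k=\pm1$ is the sign of the curvature, they found several anisotropic stationary points but no accelerating attractor. For $k\ne2\alpha$ they found no GR limit and discarded the model. To our knowledge, no global result for this family has been given.

We prove the following, allowing a perfect fluid throughout.

1. For all $c_1c_2\neq0$ and arbitrary $f$, every nondegenerate de Sitter state is nonlinearly stable (Theorem 1). The GR limit therefore does not constrain the connection.
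2. For Bianchi III with $k=2\alpha$, we determine the de Sitter basin and the only ways in which a solution can miss it (Theorem 2).
3. For convex $f$, every connection and both geometries, we give a necessary and sufficient criterion for convergence to de Sitter space (Theorem 3).
4. For $\alpha>0$, we classify the future of a whole sector of expanding data, with no smallness assumption (Theorem 4).

As in [1], the global proofs use differential inequalities. The new ingredients are the monotone quantities (13), (14) and (15).

Section II recalls the theory and Section III its isotropic cosmology. In Section IV we write the anisotropic field equations as balance laws. Section V contains the theorems and their proofs, and Section VI our conclusions.

## II. Symmetric teleparallel geometry and gravity

Let $\nabla$ be flat and torsion-free, with nonmetricity $Q_{\kappa\lambda\nu}=\nabla_\kappa g_{\lambda\nu}$. The nonmetricity scalar is $Q=Q_{\kappa\lambda\nu}\mathcal P^{\kappa\lambda\nu}$, where $\mathcal P$ is the conjugate tensor. We use the conventions of [10, 14], in which $Q$ equals the Ricci scalar of the metric up to a divergence.

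The action $\frac12\int\sqrt{-g}\,f(Q)\,d^4x$, with minimally coupled matter, gives

$$
f'\mathring G_{\lambda\nu}+\tfrac12(Qf'-f)g_{\lambda\nu}+2f''\,\mathcal P^{\kappa}{}_{\lambda\nu}\,\partial_\kappa Q=T_{\lambda\nu}. \tag{1}
$$

The equation for the connection follows from (1) and the conservation of $T_{\lambda\nu}$ [9]. The source is a comoving fluid with density $\rho\ge0$ and pressure $w\rho$, where $w\in[0,1]$ is constant.

We assume that $f\in C^3$, $f'>0$ and $f''\ne0$ on an open interval. We may then use $\phi=f'(Q)$ as a variable, and we define

$$
U=\tfrac12(Qf'-f),\qquad \Lambda=\frac U\phi,\qquad F=\phi U .
$$

Their derivatives are

$$
U_\phi=\frac Q2,\qquad \Lambda_\phi=\frac{f}{2\phi^2},\qquad F_\phi=\frac{2Qf'-f}{2}. \tag{2}
$$

The potential of [14] is $V=-2U$. For constant $Q$, Eq. (1) is Einstein's equation with cosmological constant $\Lambda$.

## III. Flat FLRW cosmology in $f(Q)$ gravity

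The flat FLRW metric admits three connections [9]. For the first, $Q=-6H^2$. Each of the other two contains a free function, which can be normalized to a variable $P(t)$ such that

$$
Q=\dot P+3HP-6H^2,\qquad 3\phi H^2=U+\rho\mp\tfrac12\dot\phi P .
$$

The upper sign belongs to the second connection and the lower sign to the third. Both signs will reappear below, at late times, as two sheets of a single anisotropic phase-space.

## IV. Kantowski-Sachs and Bianchi III geometry

Consider the line element

$$
ds^2=-dt^2+A^2dx^2+B^2\left(dy^2+S(y)^2dz^2\right),
$$

with $S=\sin y$ for Kantowski-Sachs ($k=1$) and $S=\sinh y$ for Bianchi III ($k=-1$). In the notation of [14], $A=ae^{b}$ and $B=ae^{-b/2}$. We set

$$
v=AB^2,\quad H_A=\frac{\dot A}{A},\quad H_B=\frac{\dot B}{B},\quad \theta=H_A+2H_B,\quad E=H_B^2+2H_AH_B .
$$

We use connection B of [10], Eq. (17), with $c_1c_2\neq0$. It contains two functions, $\gamma_1=\Gamma^x{}_{yy}$ and $\gamma=\Gamma^t{}_{yy}$. The $tx$ equation is solved by $\gamma_1=-1/c_2-k/(2c_1)$; compare [10], Eq. (26). The factor 2 is missing in the text of [14], but the field equations there correspond to this value.

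Define

$$
\alpha=\frac{c_1}{c_2},\qquad \beta=c_1c_2,\qquad \mu=\frac{(k-2\alpha)^2}{4\alpha},
$$

$$
W=\frac2{B^2}+\frac{\beta}{A^2},\qquad P=W\gamma+\frac\mu\gamma,\qquad D=W\gamma-\frac\mu\gamma,\qquad s=\gamma\dot\phi .
$$

The constants $\alpha$ and $\beta$ have the same sign, and $\mu\beta\ge0$. The special connection of [14] is $\mu=0$.

In these variables, the nonmetricity scalar and the diagonal field equations of [10, 14], with the fluid included, read

$$
\dot P+\theta P=Q+2E-\frac{2k}{B^2}, \tag{3}
$$

$$
\phi\Big(E+\frac k{B^2}\Big)=U+\rho+\tfrac12\dot\phi D, \tag{4}
$$

$$
\phi\Big(2\dot H_B+3H_B^2+\frac k{B^2}\Big)+2\dot\phi H_B=U-w\rho+\tfrac12\dot\phi P-\frac{\beta s}{A^2}, \tag{5}
$$

$$
\phi\big(\dot H_A+\dot H_B+H_A^2+H_AH_B+H_B^2\big)+\dot\phi(H_A+H_B)=U-w\rho+\tfrac12\dot\phi P-\frac{s}{B^2}. \tag{6}
$$

The fluid obeys $\dot\rho=-(1+w)\theta\rho$.

Put $X=v\phi H_A$, $Y=v\phi H_B$ and $Z=X+2Y=\phi\dot v$. We add (4) to each of (5) and (6) and use $\dot\phi(P+D)=2sW$. The result is equivalent to the balance laws

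$$
\dot X=v\Big[U+\frac{\beta s}{A^2}+\frac{1-w}2\rho\Big], \tag{7}
$$

$$
\dot Y=v\Big[U+\frac{s-k\phi}{B^2}+\frac{1-w}2\rho\Big]. \tag{8}
$$

Let $\mathcal C$ be the left side of (4) minus the right side, and let

$$
J=vsD. \tag{9}
$$

Using $v^2\phi E=Y^2+2XY$ and $\partial P/\partial\gamma=D/\gamma$, Eqs. (3), (7) and (8) give

$$
\frac{d}{dt}(v^2\mathcal C)=-\frac{v\dot J}{2\gamma}.
$$

Hence $J$ is constant on solutions; it is the momentum of the cyclic variable in the Lagrangian of [12]. Conversely, if $J$ is constant, the constraint (4) propagates.

We take $(A,B,X,Y,\phi,P,\rho)$ as unknowns and close the system by

$$
D^2=P^2-4\mu W,\qquad \frac1\gamma=\frac{2W}{P+D}=\frac{P-D}{2\mu},\qquad s=\frac{J}{vD},\qquad \dot\phi=\frac s\gamma . \tag{10}
$$

At least one of the two expressions for $1/\gamma$ is defined whenever $D\neq0$. We call such states *regular*, and on them the vector field is $C^2$. Initial data are always regular and satisfy (4). The maximal future interval of a solution is denoted by $[t_0,t_+)$.

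We call $PD>0$ the *outer sheet* and $PD<0$ the *inner sheet*. The inner sheet exists only for $\mu\ne0$.

**A convention.** If $\alpha<0$, then $W$ can vanish. On the outer sheet $\gamma$ then has a pole, although the metric, $Q$ and the system (3), (7), (8), (10) remain regular. We continue solutions through such instants. They cannot occur for $\alpha>0$ or on the inner sheet.

## V. Phase-space analysis

A solution is *asymptotically de Sitter* if $t_+=\infty$, $Q\to Q_\infty$ with $\Lambda(Q_\infty)>0$, and

$$
H_A,\ H_B\to h=\sqrt{\Lambda(Q_\infty)/3}.
$$

The linear equation (3) then gives

$$
P\to\frac{Q_\infty+6h^2}{3h}=\frac{2Qf'-f}{3hf'}\bigg|_{Q_\infty}. \tag{11}
$$

The metric of such a solution is future causally geodesically complete. Indeed, along a causal geodesic $(dt/d\tau)^2=\kappa_0+\kappa_1A^{-2}+\kappa_2B^{-2}$ with constant $\kappa_i$, and this is bounded.

Below, $c$ and $C$ are positive constants which may depend on the solution. We write $q_\pm=\max(\pm q,0)$.

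**Lemma.** *Suppose that $t_+=\infty$, that $Q\to Q_\infty$ with $U(Q_\infty)>0$, and that $s$ is bounded. Suppose also that $X,Y>0$ and $cv\le\dot X,\dot Y\le Cv$ for large $t$. Then the solution is asymptotically de Sitter.*

*Proof.* Choose $\epsilon\in(0,c/C]$ such that $X\ge\epsilon Y$ and $Y\ge\epsilon X$ at some late time. Both inequalities persist, so $H_A\ge\epsilon H_B$ and $H_B\ge\epsilon H_A$. Since $\dot v=Z/\phi$ is bounded away from zero, $v\to\infty$. Therefore both $A$ and $B$ diverge, $\rho\to0$, and $\dot X/v,\ \dot Y/v\to U(Q_\infty)$.

The positive function $\eta=\phi\theta$ satisfies $\dot\eta=\dot Z/v-\eta^2/\phi$. Comparison with constant-coefficient Riccati equations gives $\theta\to3h$. The linear equation $(\phi H_A)^{\cdot}=\dot X/v-\theta\phi H_A$ then gives $H_A\to h$, and likewise $H_B\to h$. ∎

### A. The de Sitter stationary points

Let $\mathbf u=(H_A,H_B,P,A^{-2},B^{-2},J/v,\rho)$. The pair $(\mathbf u,\phi)$ obeys an autonomous system. For every $\phi$ with $\Lambda(\phi)>0$ put

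$$
\mathbf u_*(\phi)=(h,h,P_*,0,0,0,0),\qquad h^2=\frac\Lambda3,\qquad P_*=\frac{2Qf'-f}{3hf'} .
$$

**Theorem 1.** *Let $k=\pm1$ and $c_1c_2\neq0$ be arbitrary. Suppose that $Qf'>f$ and $2Qf'\ne f$ at $\phi=\phi_*$. On either sheet, every solution starting sufficiently near $(\mathbf u_*(\phi_*),\phi_*)$ stays near this point and is asymptotically de Sitter. With $h$ the limiting expansion rate,*

$$
H_A,H_B=h+O(e^{-2ht}),\qquad 
Q-Q_\infty=\begin{cases}O(e^{-5ht})&\text{on the outer sheet,}\\ O(e^{-3ht})&\text{on the inner sheet.}\end{cases}
$$

*Proof.* Since $P_*\ne0$, the formulas (10) are smooth near $\mathbf u_*$, with $D=\pm P_*$ at that point. Equations (7) and (8) become

$$
\dot H_A=-\Big(\theta+\frac{\dot\phi}{\phi}\Big)H_A+\frac{\dot X}{v\phi},\qquad 
\dot H_B=-\Big(\theta+\frac{\dot\phi}{\phi}\Big)H_B+\frac{\dot Y}{v\phi}. \tag{12}
$$

Thus $\mathbf u_*(\phi)$ is a curve of stationary points. For $\boldsymbol\zeta=\mathbf u-\mathbf u_*(\phi)$ we have

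$$
\dot{\boldsymbol\zeta}=M(\phi)\boldsymbol\zeta+O(|\boldsymbol\zeta|^2),\qquad \dot\phi=O(|J|/v)=O(|\boldsymbol\zeta|).
$$

The matrix $M$ is block triangular, with the following eigenvalues:

- $-2h,\,-2h,\,-3h,\,-3(1+w)h$ for $A^{-2},B^{-2},J/v,\rho$;
- $-3h,\,-6h$ for $H_A-H_B$ and $\theta$;
- $-3h$ for $P$.

A quadratic Lyapunov function for $M(\phi_*)$ gives $|\boldsymbol\zeta|\le C|\boldsymbol\zeta(t_0)|e^{-c(t-t_0)}$ while $\phi$ stays near $\phi_*$. The total variation of $\phi$ is then $O(|\boldsymbol\zeta(t_0)|)$. So $\phi$ does stay near $\phi_*$, and the solution converges exponentially to a point of the curve.

It follows that $Ae^{-ht}$ and $Be^{-ht}$ have positive limits, so $s$ and $\rho$ are $O(e^{-3ht})$. By (10), $1/\gamma$ is $O(e^{-2ht})$ on the outer sheet and bounded on the inner one. This gives the rates for $Q$. Equation (12) is then forced by terms of order $e^{-2ht}$, while its linear part has eigenvalues $-3h$ and $-6h$. This gives the rate for $H_A$ and $H_B$. ∎

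Near $\mathbf u_*$ the constraint (4) can be solved for $H_A$. The theorem therefore covers a nonempty open set of data, including data with $\dot Q\neq0$. The total variation of $\ln(A/B)$ is $O(|\boldsymbol\zeta(t_0)|)$, so an open subset of these solutions also avoids the poles of $\gamma$ when $\alpha<0$.

These points lie outside the chart of [14]. There one sets $y^2=V/(6H^2\phi)=-\Lambda/(3H^2)$, so a real $y$ describes only $\Lambda\le0$. Moreover, de Sitter space has $y^2=-1$ and $\Omega_R=\Sigma=0$, where the denominator $1+y^2+\Omega_R-\Sigma^2$ of the normalized system vanishes.

### B. The special connection in Bianchi III

Let $k=2\alpha=-1$. Then $\mu=0$, $\beta<0$ and $D=P$, so $P$ keeps its sign. We assume:

**(H1)** $f'$ takes every value in $(0,\infty)$, $F_\phi>0$, $F(0^+)=0$ and $F(\infty)=\infty$.

This includes the power laws $V=V_0\phi^\lambda$ of [14] with $V_0<0$ and $\lambda>-1$. The values $\lambda=0,1$ do not define an $f(Q)$-theory.

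**Theorem 2.** *Let $k=2\alpha=-1$ and assume (H1).*

*(i) No solution with $P<0$ is asymptotically de Sitter.*

*(ii) A solution with $P>0$ is either asymptotically de Sitter, or $\min\{A,B,f'(Q)\}$ has infimum zero on $[t_0,t_+)$.*

*(iii) A solution is asymptotically de Sitter if and only if, at some instant,*

$$
H_A\ge0,\quad H_B\ge0,\quad P>0,\quad U+\frac{\beta s}{A^2}>0,\quad U+\frac{s+\phi}{B^2}>0 .
$$

*Proof.* Part (i) follows from (11), and so does the necessity in (iii), since $s=J/(vP)\to0$.

Let $P>0$, and put $\chi=vP/\phi$ and $r=\phi s=J/\chi$. Eliminating $E$ between (3) and (4) gives

$$
\dot\chi=\frac{vR}{\phi},\qquad R:=\frac{2(F_\phi+\rho)}{\phi}+\frac4{B^2}>0 . \tag{13}
$$

Consequently $\dot r=-rR/P$, while $\phi\dot\phi=rW/P$ by (10). Hence $|r|$ is nonincreasing, and

$$
|\dot F|=\frac{F_\phi|rW|}{\phi P}\le\tfrac12|W|\,|\dot r| .
$$

(ii) Suppose that $A,B,\phi\ge c$. Then $W$ is bounded, so $F$ has bounded variation. By (H1), $\phi$ converges to a limit in $(0,\infty)$.

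Since $s$ and $\rho$ are bounded, $|\dot X|,|\dot Y|\le Cv$. Together with $\dot v=Z/\phi$, this bounds $v,X,Y$ on bounded time intervals, and with them $A,B,\chi$. Also $\chi\ge\chi(t_0)>0$. The solution therefore cannot leave the regular domain in finite time, and $t_+=\infty$.

By (13), $\dot\chi\ge c$, so $s\to0$. Thus $\dot X,\dot Y\ge cv$ at late times. As $v$ is bounded below, $X$ and $Y$ become positive, and the Lemma applies.

(iii) It remains to prove sufficiency. Define

$$
I_A=F+\frac{\beta r}{A^2},\qquad I_B=F+\frac{\psi}{B^2},\qquad \psi=\phi^2+r .
$$

Both $I_A$ and $I_B$ are positive at the given instant, which we call $t_0$. While they remain positive, $X$ and $Y$ increase by (7) and (8), so $H_A,H_B\ge0$.

Suppose that $r\ge0$. Then $I_B>0$ automatically. From $W\ge\beta/A^2$ and $F_\phi/\phi\le R/2$ we obtain $\dot F\ge-\beta\dot r/(2A^2)$. Therefore

$$
\dot I_A\ge\frac{\beta\dot r}{2A^2}-\frac{2H_A\beta r}{A^2}\ge0,
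$$

and $F\ge I_A\ge I_A(t_0)>0$.

Suppose that $r<0$. Then $I_A>0$ automatically, and

$$
\dot\psi=\frac{2|r|}{P}\Big(\frac{|\beta|}{A^2}+\frac{F_\phi+\rho}{\phi}\Big)>0 .
$$

Since $W\le2/B^2$, we have $\dot F\ge-\dot\psi/B^2$, and so $\dot I_B\ge-2H_B\psi/B^2$. While $\psi\le0$ this gives $F\ge I_B\ge I_B(t_0)>0$. If $\psi(t_1)>0$ at some time, then from that time on $I_B>0$ and $\phi^2\ge\psi(t_1)$.

In both cases $I_A$ and $I_B$ stay positive, $A$ and $B$ are nondecreasing, and $\phi$ is bounded away from zero. Part (ii) completes the proof. ∎

The range $\lambda>-1$ cannot be extended to any $\lambda<-1$. There the limit (11) is negative, so no solution with $P>0$ is asymptotically de Sitter.

### C. General case

We now allow both geometries and all $c_1c_2\neq0$. A star denotes evaluation at a fixed value $Q_*$, for which we assume:

**(H2)** $f''>0$ on $[Q_*,\infty)$, $f'(Q)\to\infty$ as $Q\to\infty$, and $0\le f_*<Q_*f'_*$.

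Examples are $f=f_0Q^n$ with $f_0>0$, $n>1$, and $f=Q+\epsilon Q^2$ with $\epsilon>0$, for any $Q_*>0$.

By (2), the functions $\phi$, $U$ and $\Lambda$ are positive and increasing on $[Q_*,\infty)$. Hence (H2) also holds for every larger $Q_*$. Moreover $Q-2\Lambda=f/\phi\ge0$. Convexity gives $2\Lambda(Q)\ge Q_1-f(Q_1)/f'(Q)$ for each $Q_1\ge Q_*$, so $\Lambda\to\infty$ as $Q\to\infty$.

We need two identities. The first follows from (3), (10) and $v^2W=2A^2B^2+\beta B^4$:

$$
(v^2D^2)^{\cdot}=2v^2\,\Xi,\qquad 
\Xi=P\Big(Q+2E-\frac{2k}{B^2}\Big)-8\mu\Big(\frac{H_A+H_B}{B^2}+\frac{\beta H_B}{A^2}\Big). \tag{14}
$$

For the second, (3) and (4) give

$$
(\phi vP)^{\cdot}=v\big(\phi Q+2U+2\rho+2sW-4k\phi/B^2\big).
$$

We subtract $\dot Z$ and use $\phi Q=2U+f$. For $\mathcal G=v\phi(P-\theta)$ this yields

$$
\dot{\mathcal G}=v\Big[f+U+\frac{\beta s}{A^2}+\frac{2(s-k\phi)}{B^2}+\frac{1+3w}{2}\rho\Big]. \tag{15}
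$$

Given initial data, define the numbers

$$
m=Q_*-\frac{2k_++8\mu_+}{B^2}-\frac{4\mu\beta}{A^2},\qquad 
\overline W=\frac2{B^2}+\frac{|\beta|}{A^2}.
$$

When $m>0$, define also $d_0=\min\{\sqrt m,|D|\}$ and

$$
N=\begin{cases}2\overline W/d_0^2&\text{on the outer sheet,}\\[2pt] \big(1+\sqrt{|\mu|\overline W}/d_0\big)/|\mu|&\text{on the inner sheet,}\end{cases}
\qquad \ell=\frac{\pi N|sD|}{\sqrt{8F_*}} .
$$

**Theorem 3.** *Assume (H2). Suppose that at $t_0$ we have $Q\ge Q_*$ and*

*(a) $H_A\ge0$, $H_B\ge0$ and $P>\theta$;*

*(b) $(\beta s)_-/A^2\le U_*/3$ and $(s_-+k_+\phi_*)/B^2\le U_*/3$;*

*(c) $m>0$;*

*(d) at least one of the following:*

- *(d1) $\dot Q\ge0$, and either $\alpha>0$ or the data lie on the inner sheet;*
- *(d2) $\ln(\phi/\phi_*)>\ell$.*

*Then the solution is asymptotically de Sitter, and the total variation of $\ln\phi$ is at most $\ell$. Conversely, every asymptotically de Sitter solution with $Q_\infty>Q_*$ satisfies (a), (b), (c) and (d2) at all sufficiently late times.*

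*Proof.* Consider an interval starting at $t_0$ on which

$$
\dot X>0,\qquad\dot Y>0,\qquad P>\theta,\qquad Q\ge Q_* . \tag{16}
$$

These inequalities hold at $t_0$, by (a) and (b). On the interval $H_A,H_B\ge0$, so $A$ and $B$ are nondecreasing.

*Step 1: $D$ stays away from zero.* We have $E\ge0$, $H_A+H_B\le P$ and $H_B\le P/2$. Since $\mu\beta\ge0$, it follows that $\Xi\ge mP\ge m\theta$. By (14), $v^2(D^2-m)$ is nondecreasing, and hence $|D|\ge d_0$. Also $v|D|$ is nondecreasing, so $s=J/(vD)$ keeps its sign and $|s|$ is nonincreasing.

*Step 2: the sources stay positive.* By (b), Step 1 and the monotonicity of $U$ and $\Lambda$,

$$
\frac{\beta s}{A^2}\ge-\frac{U_*}{3}\ge-\frac U3,\qquad 
\frac{s-k\phi}{B^2}\ge-\frac{\phi\Lambda_*}{3}\ge-\frac U3 .
$$

Thus $\dot X,\dot Y\ge\frac23Uv$. By (15), $\dot{\mathcal G}\ge0$.

*Step 3: $\phi$ has bounded variation.* On the outer sheet, (10) gives $|1/\gamma|\le2\overline W/|D|$. On the inner sheet,

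$$
\Big|\frac1\gamma\Big|=\frac{P+|D|}{2|\mu|}\le\frac{|D|+\sqrt{|\mu|\overline W}}{|\mu|}.
$$

In both cases $|\dot\phi|\le N|J|/v$.

Introduce the time $\sigma=\int_{t_0}^t dt/\phi$. Then $dv/d\sigma=Z\ge0$ and $d^2v/d\sigma^2=\phi\dot Z\ge2F_*v$. Hence $v\ge v(t_0)\cosh(\sqrt{2F_*}\,\sigma)$, and

$$
\int|d\ln\phi|=\int|\dot\phi|\,d\sigma\le\frac{N|J|}{v(t_0)}\int_0^\infty\frac{d\sigma}{\cosh(\sqrt{2F_*}\,\sigma)}=\ell .
$$

*Step 4: continuation.* Under (d1), $\gamma$ is finite and keeps its sign, so $\dot\phi\ge0$. Under (d2), Step 3 keeps $\phi$ above $\phi(t_0)e^{-\ell}>\phi_*$. By Step 2, none of the other inequalities in (16) can be the first to fail. So (16) holds on all of $[t_0,t_+)$.

Now $Q$ lies in a compact interval, and $s$, $\rho$, $1/A$, $1/B$ are bounded. Thus $\dot X,\dot Y\le Cv$. With $\dot v=Z/\phi$, this bounds $v,X,Y,A,B$ on bounded time intervals, and (3) then bounds $P$. Since $|D|\ge d_0$, we conclude that $t_+=\infty$. By Step 3, $Q$ converges, and the Lemma applies.

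For the converse, (11) and $Q\ge2\Lambda$ give $\lim P\ge4h>\lim\theta$. Also $s$, $1/A$ and $1/B$ tend to zero, while $|D|\to\lim P$. Hence $m\to Q_*>0$ and $\ell\to0$. ∎

**Example.** Take $f=Q^2$ in vacuum and $k=c_1=c_2=1$, a connection discarded in [14]. Let $Q=Q_*=12$ and $A=B=2$, so that $m=43/4$. Choose any $H_A,H_B\ge0$ with $E>11/4$, and any $\gamma\ge4\theta/3$. Then $D>0$, and (4) gives $\dot\phi=48(E-11/4)/D>0$. Conditions (a)–(c) and (d1) hold. All these universes approach de Sitter space, however large their initial expansion, shear and $\dot Q$.

For $\alpha>0$ we can drop the quantitative conditions of Theorem 3 and classify what happens. The curvature bound below is automatic for Bianchi III. For Kantowski-Sachs it is Wald's bound $\Lambda>{}^{(3)}R/2$.

**Theorem 4.** *Let $\alpha>0$ and assume (H2) with $Q_*=Q(t_0)$. Suppose that at $t_0$*

$$
H_A\ge0,\qquad H_B\ge0,\qquad\gamma>0,\qquad\dot Q>0,\qquad \frac{k}{B^2}<\Lambda .
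$$

*Then exactly one of the following holds.*

*(I) The solution is asymptotically de Sitter.*

*(II) $t_+<\infty$, and $A,B,H_A,H_B,Q,\gamma$ have finite limits at $t_+$, while $D\to0$ and $\dot Q\to+\infty$. The Kretschmann scalar diverges, unless both $H_A=\beta\gamma/A^2$ and $H_B=\gamma/B^2$ hold in the limit.*

*If $k=2\alpha$, only (I) occurs. If $k\ne2\alpha$, both (I) and (II) occur for nonempty open sets of data.*

*Proof.* Here $W>0$ and $\mu\ge0$, so $|P|\ge|D|>0$. Thus $P$, $\gamma$, $s$ and $\dot\phi$ stay positive, and $\Lambda$ increases.

As long as $H_B\ge0$, we have $\Lambda-k/B^2\ge\delta$, where $\delta>0$ is the initial value of $\Lambda-k_+/B^2$. Equations (7) and (8) then give $\dot X,\dot Y\ge\delta\phi v$. By continuity, $X,Y,A,B$ increase on all of $[t_0,t_+)$. So does $vP$, by (3) and $Q\ge2\Lambda$.

We shall apply Theorem 3 at a later time $t$, with $Q_*=Q(t)$. Condition (d1) always holds, and (b) reduces to $k_+/B^2\le\Lambda/3$. Whenever (b) holds, (15) gives

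$$
\dot{\mathcal G}\ge v\big(U/3+sW\big). \tag{17}
$$

*Step 1: $\phi$ is bounded.* We first show that

$$
\dot\phi\le C(1+vsW). \tag{18}
$$

Note that $vsW=\dot\phi\,vW\gamma$. There are three cases.

- If $\mu=0$, then $vW\gamma=vP\ge c$.
- If $\mu>0$ and $W\gamma^2\ge\mu/2$, then $vW\gamma\ge\sqrt{\mu v^2W/2}\ge c$, because $v^2W$ increases.
- If $\mu>0$ and $W\gamma^2<\mu/2$, then (9) gives $\dot\phi\le2|J|/(\mu v)\le C$.

This proves (18).

Suppose that $\phi\to\infty$ as $t\to t_+$. Then $Q$ and $\Lambda$ diverge, so (b) and (c) hold near $t_+$. By (17) and (18), $\dot{\mathcal G}\ge c\dot\phi$ there. Hence $\mathcal G$ becomes positive, which is (a). Theorem 3 then shows that $\phi$ is bounded, a contradiction.

*Step 2: $t_+=\infty$ implies (I).* Since $\dot v=Z/\phi\ge c$ at late times, $v\to\infty$. Suppose that $A$ is bounded. Then $\dot X\ge cv(1+s)$, while $\dot Y\le Cv(1+s)$. It follows that $H_B\le CH_A$ at late times, so $B$ is bounded too. This contradicts $v\to\infty$. The same argument applies with $A$ and $B$ exchanged.

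Thus $A,B\to\infty$, and (b) and (c) eventually hold. By (17), $\mathcal G\to\infty$, and Theorem 3 gives (I).

*Step 3: $t_+<\infty$ implies (II).* We have $vsW\le\dot\phi\,vP$ and $|D|\le P$. Equations (3), (4), (7) and (8) therefore give

$$
(v+Z+vP)^{\cdot}\le C(1+\dot\phi)(v+Z+vP).
$$

The coefficient is integrable by Step 1, so Gronwall's inequality bounds $v+Z+vP$. The monotone functions $A,B,X,Y,\phi,vP$ thus have finite positive limits. Since the solution cannot be continued, $D\to0$.

For $\mu=0$ this is impossible, because $D=P$ has a positive limit. For $\mu>0$ we obtain $W\gamma^2\to\mu$ and $\dot\phi=J/(vD\gamma)\to+\infty$. By (12),

$$
\phi\dot H_A=\dot\phi\Big(\frac{\beta\gamma}{A^2}-H_A\Big)+O(1),\qquad 
\phi\dot H_B=\dot\phi\Big(\frac{\gamma}{B^2}-H_B\Big)+O(1).
$$

The Kretschmann scalar is a sum of squares which includes $4(\ddot A/A)^2$ and $8(\ddot B/B)^2$. This proves (II).

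*Step 4: both cases occur.* Case (I) occurs on an open set by Theorem 1.

Let $\mu>0$. Fix $A,B,Q,\rho$ and $J>0$, with $Q$ above a value satisfying (H2) and with $k/B^2<\Lambda$. Set $\gamma=\sqrt{\mu/W}$, so that $D=0$. The constraint (4), with $\dot\phi D=J/(v\gamma)$, fixes a positive value of $E$. Take $H_B>0$ small and $H_A$ large at this value of $E$. Then $\Xi<0$ in (14), and $H_A\ne\beta\gamma/A^2$.

In the variables $(A,B,X,Y,\phi,\gamma,\rho)$, the rescaled vector field $D\,d/dt$ is $C^1$ across $D=0$. By (14), it changes $D$ at the rate $\Xi-\theta D^2$, which is negative near the chosen state. Hence all sufficiently close data with $D>0$ reach $D=0$ in finite rescaled time, and so in finite $t$. These data satisfy the hypotheses of the theorem, and their curvature diverges. ∎

Case (II) with diverging curvature is a sudden singularity in the sense of Barrow [15]. It shows that conditions (a) and (c) of Theorem 3 cannot simply be omitted.

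## VI. Concluding remarks

We have shown that Kantowski-Sachs and Bianchi III universes in $f(Q)$-theory have an accelerating future attractor for every value of the connection constants. No cosmological constant has to be put into the action: $f=f_0Q^n$ with $f_0>0$ and $n>1$ suffices. The theory then tends to GR, with a cosmological constant $\Lambda(Q_\infty)$ selected by the initial data.

The value $k=2\alpha$ singled out in [14] is thus not required for the GR limit. Its role is different. In the sector of Theorem 4, it is the only value for which the surface $D=0$ cannot be reached. For Kantowski-Sachs with this connection, every solution in that sector isotropizes.

Three limitations remain. First, for $\alpha<0$ on the outer sheet, the global statements use the continuation through poles of $\gamma$ described in Section IV. Second, Theorems 2 and 3 characterize the de Sitter basins, but we have not derived the asymptotics of every solution outside them. Third, all our results concern homogeneous solutions. They do not address the ghost and strong-coupling problems of inhomogeneous perturbations in $f(Q)$-theory [16, 17].
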